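\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\small\bf Necessary and Sufficient Conditions for the Heavy Traffic Limit\\
of a Tandem Queue with Identical Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two first-in-first-out queues in series are fed by a renewal process, and every
job has the same service time at both. We study the downstream workload at the
ends of the upstream busy periods. Assuming only finite means, we prove that
this chain has a nonzero heavy traffic limit in the Skorohod space if and only
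if the service times are regularly varying with index in $(1,2)$, the
interarrival tail is negligible against the service tail, and the load
approaches one at the appropriate rate. The limit is then the Feller process
found by Gromoll, Terwilliger and Zwart for Poisson arrivals. We also prove
steady-state limits, give a uniform approximation valid for general service
times, and identify the limit that appears when the two tails are comparable.
\end{abstract}

\section{Introduction}

Consider two FIFO queues in series in which a job keeps its service time when
it passes from the first queue to the second. For Poisson arrivals, Boxma
\cite{Boxma78,Boxma79} found the steady state of the second queue explicitly,
and Boxma and Deng \cite{BD} studied it for heavy-tailed service times.
Karpelevich and Kreinin \cite{KK94,KK96} analyzed heavy traffic in the finite
variance case, where the second queue is of smaller order than the first.

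Let $M_k$ be the largest service time in the $k$th busy period of the first
queue, and let $I_k$ be the idle period that follows. The workload $R_k$ of the
second queue at the end of that busy period obeys
\begin{equation}\label{eq:rec}
R_{k+1}=\max\{R_k-I_k,\,M_{k+1}\}.
\end{equation}
Gromoll, Terwilliger and Zwart \cite{GTZ1} proved that this chain, scaled by
$n$, converges to a Feller process. They assumed Poisson arrivals, a service
tail $\bar F$ that is regularly varying with index $-\nu\in(-2,-1)$, and loads
$\rho_n$ for which $(1-\rho_n)/(n\bar F(n))$ has a finite limit. In \cite{GTZ2}
they allowed renewal arrivals and, assuming stable limits for the input, proved
a limit theorem for the sojourn times at the second queue in natural time. For
interarrival times of finite variance they also sampled that limit at an
inverse local time and recovered the one-dimensional laws of \cite{GTZ1}.

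The goal of the present paper is to determine exactly when the chain
\eqref{eq:rec} has a process limit. We allow any interarrival and service
distributions with finite means, any sequence of loads and any time scale.
Theorem \ref{thm:process} says that a nonzero limit exists if and only if the
two conditions of \cite{GTZ1} on $\bar F$ and $\rho_n$ hold and the
interarrival tail is $o(\bar F)$. Up to a linear change of time, no limit other
than that of \cite{GTZ1} can occur. To our knowledge the necessity is new even
for Poisson arrivals. Theorem \ref{thm:marginal} gives the corresponding
steady-state limits. For interarrival times of finite variance it also
approximates the law of $R_k$, uniformly in $k$ and in the load, with no
regularity assumption on $\bar F$. Theorem \ref{thm:comparable} treats
comparable tails.

The analysis in \cite{GTZ1} rests on Boxma's equation for the law of $M_k$ and
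on the independence of $M_k$ and $I_k$. Both are lost for renewal arrivals, and
we cannot assume that $I_k$ has a finite mean. We use instead Wald's
exponential martingale for a random walk killed at its first large step. For
necessity, we show that tightness forbids a long idle period after a large job,
and that this forces the interarrival tail to be negligible. Regular variation
then follows from Deny's theorem on convolution equations \cite{Deny}, in the
spirit of the Drasin--Shea theorem \cite[Section 5.2]{BGT}.

Some of these objects have been studied elsewhere. Bertoin \cite{Be11,Be13}
found the law of the largest offspring number in a critical branching process
with regularly varying offspring distribution, which is the analogue of $M_k$
for a skip-free walk. A condition of the type \eqref{eq:H} below was used by
Uchiyama \cite{Uch} to prove relative stability of the ladder heights of a
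fixed centered lattice walk. The limit process is an extremal shot noise
process in the sense of Foucart and Yuan \cite{FY}.

Section 2 describes the model and states the results. Section 3 treats the tail
of $M_k$, Section 4 the one-dimensional distributions, and Section 5
convergence of the process. Necessity is proved in Section 6, and comparable
tails are the subject of Section 7.

\subsection{Notation}
We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, $a^+=a\vee0$,
and $[a]$ for the integer part. An empty sum or supremum is zero. The relation
$f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between two
positive constants. The letters $c,C$ denote positive constants that may change
from line to line. The space $\DD=\DD([0,\infty),\R)$ carries the Skorohod
$J_1$-topology, and $\Rightarrow$ is convergence in distribution.

\section{Model description and main results}

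\subsection{Definition of the model}
Let $\{V_k\}$ and $\{A_k\}$ be independent i.i.d.\ sequences of nonnegative
random variables, with generic elements $V$ and $A$ and
$\EE V=\EE A=\mu\in(0,\infty)$. Let $F$ be the distribution function of $V$ and
$\bar F=1-F$. We assume that $V$ is unbounded, since otherwise $R_k$ is bounded
and all scaled limits vanish.

In the system with load $\rho\in[1/2,1]$, job $k$ has service time $V_k$ at both
queues Q1 and Q2, and job $k+1$ arrives $A_k/\rho$ time units after job $k$.
The first job finds the system empty. Put
\[
\xi_k=V_k-A_k/\rho,\qquad S_k=\xi_1+\dots+\xi_k,\qquad
\delta=-\EE\xi_1=\mu(1-\rho)/\rho .
\]
The first busy period of Q1 consists of $\tau=\min\{k\ge1:S_k\le0\}$ jobs, and
$\tau<\infty$ a.s. Its largest service time and the ensuing idle period are
$M=\max_{k\le\tau}V_k$ and $I=-S_\tau$. The pairs $(M_k,I_k)$ are i.i.d.\ copies
of $(M,I)$. We write
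\[
\bar m(y)=\PP\{M>y\},\qquad \ell(x)=\EE[I\wedge x],\qquad H_k=I_1+\dots+I_k .
\]

By Lindley's recursion, a job's sojourn time at Q2 is the larger of two
numbers: its own service time, and its predecessor's sojourn time minus the
idle time of Q1 between the two jobs \cite{Boxma79,GTZ2}. This gives
\eqref{eq:rec}. With $R_0=0$, iterating and then reversing the order of the
pairs yields
\begin{equation}\label{eq:form}
R_k=\max_{1\le j\le k}(M_j-H_{k-1}+H_{j-1})
\stackrel{d}{=}\max_{1\le j\le k}(M_j-H_j+H_1).
\end{equation}
The steady state $R_\infty\in[0,\infty]$ is defined by the last expression with
$k=\infty$. For $\rho<1$, let $T$ be the sojourn time at Q2 of a typical job,
so that $\PP\{T\le x\}$ is the long-run fraction of jobs whose sojourn time
there is at most $x$.

\subsection{Heavy traffic limit theorems}
Let $\phi(u)=e^{-u}-1+u$, and for $s>0$ set
\[
\psi(s)=\EE\,\phi(s|V-A|),\qquad \Psi(s)=\delta s+\psi(s).
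\]
Let $\theta=\theta(y)>0$ be the solution of
\begin{equation}\label{eq:theta}
\Psi(\theta)=\EE[e^{-\theta V};V>y].
\end{equation}
It exists and is unique because the left side increases from $0$ to $\infty$
and the right side is positive and decreasing. Our first result uses the
condition
\begin{equation}\label{eq:H}
s\,\EE[A;A>1/s]=o(\psi(s)),\qquad s\downarrow0. \tag{H}
\end{equation}
Whatever $F$ is, \eqref{eq:H} holds if $\EE A^2<\infty$ or if
$\PP\{A>x\}=o(\bar F(x))$; see Lemma \ref{lem:basic}.

\begin{thm}\label{thm:tail}
Assume \eqref{eq:H}. As $y\to\infty$, uniformly in $\rho\in[1/2,1]$,
\[
\bar m(y)\sim\theta(y)\,\ell(1/\theta(y)),\qquad
y\,\PP\{I>y\}=o(\ell(y)),\qquad \ell(y)=o(y).
\]
\end{thm}

Now take any sequence of loads $\rho_n\in[1/2,1]$. We write $\delta_n$,
$\theta_n$, $R^{(n)}_k$ and so on for the $n$th system, and drop the index when
no confusion can arise. Put $a_n=n/\ell_n(n)$.

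\medskip\noindent{\bf Asymptotic conditions.} These are assumed only where
stated.
\begin{itemize}
\item[(A1)] $\bar F$ is regularly varying with index $-\nu$, where $1<\nu<2$.
\item[(A2)] $\PP\{A>x\}=o(\bar F(x))$ as $x\to\infty$.
\item[(A3)] $(1-\rho_n)/(n\bar F(n))\to\gamma\in[0,\infty)$.
\end{itemize}
Given $\nu$ and $\gamma$, let $g=g(y)>0$ be the unique solution of
\begin{equation}\label{eq:g}
\mu\gamma g+|\Gamma(1-\nu)|\,g^\nu=\nu\int_y^\infty e^{-gu}u^{-\nu-1}\,du,
\qquad y>0 .
\end{equation}
The function $\kappa$ of \cite{GTZ1} is $\kappa(y)=\mu y g(y)$.

\begin{thm}\label{thm:marginal}
{\rm(a)} Let $\EE A^2<\infty$ and let $F$ be arbitrary. As $x\to\infty$,
\begin{align}
\PP\{R_k\le x\}&=\exp\Big(-\int_x^{x+k\EE I}\theta(y)\,dy\Big)+o(1),
\label{eq:Rk}\\
\PP\{T\le x\}&=\frac{\delta\,\theta(x)}{\bar F(x)}
\exp\Big(-\int_x^{\infty}\theta(y)\,dy\Big)+o(1).\label{eq:T}
\end{align}
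The first estimate is uniform in $1\le k\le\infty$ and $\rho\in[1/2,1]$, and the
second is uniform in $\rho\in[1/2,1)$. The laws of $R_\infty$ for
$\rho\in[1/2,1)$ are tight if and only if
$\int_0^\infty\bar F(y)^{1/2}\,dy<\infty$.

{\rm(b)} Assume {\rm(A1)--(A3)} with $\gamma>0$. Then for $x>0$,
\begin{align*}
\PP\{R^{(n)}_\infty\le nx\}&\to\exp\Big(-\int_x^\infty g(y)\,dy\Big),\\
\PP\{T^{(n)}\le nx\}&\to\mu\gamma x^\nu g(x)\exp\Big(-\int_x^\infty g(y)\,dy\Big).
\end{align*}
\end{thm}

Let $d>0$, and let $G:(0,\infty)\to[0,\infty)$ be nonincreasing and
right-continuous with $G(\infty)=0$. Take a Poisson point process
$\{(t_i,y_i)\}$ on $(0,\infty)^2$ whose mean number of points in
$(0,t]\times(y,\infty)$ is $tG(y)$, and set
\[
X_{d,G}(t)=\sup_{t_i\le t}\big(y_i-d(t-t_i)\big)^+ .
\]
Then
\begin{equation}\label{eq:marg}
\PP\{X_{d,G}(t)\le y\}=\exp\Big(-\int_0^tG(y+sd)\,ds\Big),\qquad y>0 .
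\end{equation}
For $g$ as in \eqref{eq:g}, $X_{1,g}$ is the Feller process with generator
$-f'(x)+\int_x^\infty f'(y)g(y)\,dy$; see \cite{GTZ1,FY}. Our main result is the
following.

\begin{thm}\label{thm:process}
For arbitrary $V$, $A$ and $\{\rho_n\}$ as above, the following are equivalent.
\begin{itemize}
\item[\rm(i)] For some $c_n\to\infty$, the processes
$n^{-1}R^{(n)}_{[c_nt]}$, $t\ge0$, converge in distribution in $\DD$ to a
process that is not a.s.\ identically zero.
\item[\rm(ii)] Conditions {\rm(A1)}, {\rm(A2)} and {\rm(A3)} hold.
\end{itemize}
In that case the sequences $c_n$ in {\rm(i)} are exactly those with
$c_n/a_n\to d\in(0,\infty)$, and the limit is $t\mapsto X_{1,g}(td)$. If in
addition $\EE A^2<\infty$, one may take $c_n=n$, and $d$ is then the mean idle
period at $\rho=1$.
\end{thm}

For Poisson arrivals and $c_n=n$ we get $d=\mu$, which gives the process of
\cite{GTZ1}. The proof of necessity uses all space scales $n$, and we make no
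claim about limits along sparse subsequences.

Finally, we describe what happens when (A2) just fails. Suppose that (A1) and
(A3) hold and that
\begin{equation}\label{eq:omega}
\PP\{A>x\}/\bar F(x)\to\omega\in(0,\infty).
\end{equation}
Let $L$ be the L\'evy process with no Gaussian part, mean $\EE L_1=-\mu\gamma$,
and L\'evy density $\nu u^{-\nu-1}$ for $u>0$ and $\omega\nu|u|^{-\nu-1}$ for
$u<0$. Let $\Delta_t$ be its largest positive jump up to time $t$. For $s\ge0$
and $y>0$ put
\[
\Phi(s,y)=\exp\Big(\int_0^\infty
\EE\big[e^{-t}-e^{sL_t}1_{\{\Delta_t\le y\}};L_t\le0\big]\frac{dt}{t}\Big).
\]

\begin{thm}\label{thm:comparable}
Assume {\rm(A1)}, {\rm(A3)} and \eqref{eq:omega}. There are a unique $d\ge0$
and a unique measure $\Pi$ on $[0,\infty)^2\setminus\{0\}$ with
\begin{equation}\label{eq:LK}
\Phi(s,y)=sd+\int\big(1-e^{-su}1_{\{z\le y\}}\big)\,\Pi(du,dz).
\end{equation}
Let $\{(t_i,u_i,y_i)\}$ be a Poisson point process with intensity
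$\mathrm{Leb}\times\Pi$, and set
\[
H(t)=td+\sum_{t_i\le t}u_i,\qquad
X^*(t)=\sup_{t_i\le t}\big(y_i-H(t)+H(t_i-)\big)^+ .
\]
Let $c_n=1/(1-\EE e^{-\bar F(n)\tau})$, computed in the $n$th system. Then
$n^{-1}(R_{[c_n\cdot]}-I_{[c_n\cdot]})^+\Rightarrow X^*$ in $\DD$. The processes
$n^{-1}R_{[c_n\cdot]}$ converge to $X^*$ in finite-dimensional distributions,
but not in $\DD$.
\end{thm}

Here $(R_k-I_k)^+$ is the workload of Q2 when the next busy period of Q1 begins.

\section{The maximum service time in heavy traffic}

All estimates in this section are uniform in $\rho\in[1/2,1]$.

\subsection{Some preliminary lemmas}

\begin{lem}\label{lem:basic}
{\rm(i)} For $r,s>0$ we have $r\wedge r^2\le\Psi(rs)/\Psi(s)\le r\vee r^2$, and
likewise for $\psi$.

{\rm(ii)} The function $\theta(y)$ is nonincreasing and tends to zero. For
large $y$,
\[
y\theta(y)\le6,\qquad \Psi(\theta(y))\le\bar F(y)\le C\Psi(\theta(y)).
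\]

{\rm(iii)} Condition \eqref{eq:H} holds if $\EE A^2<\infty$, or if
$\PP\{A>x\}=o(\bar F(\eta x))$ for some $\eta>0$.
\end{lem}

\begin{proof}
Part (i) holds because $\phi(u)/u$ increases and $\phi(u)/u^2$ decreases on
$(0,\infty)$. For $y\ge4\mu$ we have $\PP\{A\le y/2\}\ge1/2$, so
\begin{equation}\label{eq:low}
\psi(s)\ge\tfrac12\,\EE[\phi(sV/2);V>y].
\end{equation}
In particular, for fixed $\eta>0$ and small $s$,
\begin{equation}\label{eq:low2}
\psi(s)\ge c\,s\,\EE[V;V>\eta/s].
\end{equation}
By \eqref{eq:theta}, $\theta$ is nonincreasing and
$\psi(\theta)\le\Psi(\theta)\le\bar F(y)$, so $\theta\to0$. Together with
\eqref{eq:low} this gives $\phi(\theta y/2)\le2$, whence $\theta y\le6$. Also
$\bar F(y)\le e\Psi(\theta)+\bar F(1/\theta)\le C\Psi(\theta)$ by
\eqref{eq:theta} and \eqref{eq:low2}. This proves (ii).

If $\EE A^2<\infty$, then $s\EE[A;A>1/s]=o(s^2)$, while $\psi(s)\ge\psi(1)s^2$
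for $s\le1$. In the other case of (iii),
\[
\EE[A;A>x]=x\PP\{A>x\}+\int_x^\infty\PP\{A>u\}\,du=o\big(\EE[V;V>\eta x]\big),
\]
and \eqref{eq:low2} applies.
\end{proof}

\begin{lem}\label{lem:expand}
Assume \eqref{eq:H}, and write $\xi=V-A/\rho$. There is $b=b(s)$, with
$b\to\infty$ and $sb\to0$ as $s\downarrow0$, such that for each fixed $r>0$ and
$u=rs$,
\begin{equation}\label{eq:expand}
\EE[e^{-u\xi};V\le y,A\le b]-1
=(1+o(1))\Psi(u)-(1+o(1))\EE[e^{-uV};V>y]
\end{equation}
as $s\downarrow0$, uniformly in $y\in[0,\infty]$.
\end{lem}

\begin{proof}
For fixed $\eps>0$, \eqref{eq:H} at $s/\eps$ and Lemma \ref{lem:basic}(i) give
$\EE[1+sA;A>\eps/s]=o(\psi(s))$. Letting $\eps\downarrow0$ slowly with $s$
produces $b=\eps/s$ with $b\to\infty$, $sb\to0$ and
$\EE[1+sA;A>b]=o(\psi(s))$. Since $V$ is independent of $A$, it follows that
\begin{equation}\label{eq:negl}
\EE[1+u|\xi|;A>b]=o(\psi(u)).
\end{equation}
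Now
\[
\EE[e^{-u\xi};A\le b]-1=\delta u+\EE[\phi(u\xi);A\le b]-\EE[1-u\xi;A>b].
\]
On $\{A\le b\}$ we have $u\xi\ge-2ub\to0$, so
$\phi(u\xi)=(1+o(1))\phi(u|\xi|)$ there. By \eqref{eq:negl} and
$\phi(u|\xi|)\le u|\xi|$, the right side is
$\delta u+(1+o(1))\EE\phi(u|\xi|)+o(\psi(u))$. Because
$0\le\phi'(v)\le1\wedge v$ for $v\ge0$,
\[
|\EE\phi(u|\xi|)-\psi(u)|\le
u\,\frac{1-\rho}{\rho}\,\EE\big[A\,(1\wedge u(V+2A))\big]\le\delta u\cdot o(1).
\]
This proves the case $y=\infty$. For finite $y$, subtract
$\EE[e^{-uV};V>y]\,\EE[e^{uA/\rho};A\le b]$, whose last factor tends to one.
\end{proof}

\subsection{The tail estimate}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $s,b,u$ be as in Lemma \ref{lem:expand}. Define the events
\[
\mathcal B=\{A_k>b\text{ for some }k\le\tau\},\qquad
\mathcal N=\{M\le y\}\setminus\mathcal B .
\]
Outside $\mathcal B$ we have $I\le2b$. The process
$e^{-uS_k}1\{V_i\le y,\ A_i\le b\text{ for all }i\le k\}$, stopped at $\tau$, is
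bounded by $e^{2ub}$. If \eqref{eq:expand} is nonnegative it is a
submartingale, so $\EE[e^{uI};\mathcal N]\ge1$. This can be written as
\begin{equation}\label{eq:stop}
\PP(\mathcal N^c)\le\EE[e^{uI}-1;\mathcal N]=(1+o(1))\,u\,\EE[I;\mathcal N].
\end{equation}
If \eqref{eq:expand} is nonpositive, the inequality is reversed.

First take $y=\infty$. For every $r>0$, \eqref{eq:expand} is positive when $s$ is
small, so $\PP(\mathcal B)\le(1+o(1))\,rs\,\ell(1/s)$. As $r$ is arbitrary,
\begin{equation}\label{eq:B}
\PP\{I>2b\}\le\PP(\mathcal B)=o(s\,\ell(1/s)).
\end{equation}
Since $2b<1/s$, this is the second assertion. The third follows from
$s\ell(1/s)\le2sb+\PP(\mathcal B)$.

Next let $y\to\infty$ and take $s=\theta=\theta(y)$. For $r>1$, Lemma
\ref{lem:basic}(i) gives
$\Psi(r\theta)\ge r\Psi(\theta)\ge r\EE[e^{-r\theta V};V>y]$, and for $r<1$ both
inequalities are reversed. So \eqref{eq:expand} eventually has the sign of
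$r-1$. Letting $r\to1$ from either side in \eqref{eq:stop} and its reverse, we
obtain $\PP(\mathcal N^c)\sim\theta\EE[I;\mathcal N]$. Moreover
\[
0\le\theta\ell(1/\theta)-\theta\EE[I;\mathcal N]
=\EE[\theta I\wedge1;\mathcal N^c]
\le\PP(\mathcal B)+2\theta b\,\PP(\mathcal N^c).
\]
Hence $\PP(\mathcal N^c)\sim\theta\ell(1/\theta)$ by \eqref{eq:B}. The first
assertion follows because $0\le\PP(\mathcal N^c)-\bar m(y)\le\PP(\mathcal B)$.
\end{proof}

Since $0\le\ell(Kx)-\ell(x)\le Kx\PP\{I>x\}$ for $K\ge1$, the theorem shows that
under \eqref{eq:H},
\begin{equation}\label{eq:slow}
\ell(Kx)\sim\ell(x)\quad\text{as }x\to\infty,\text{ for each }K>0 .
\end{equation}

\begin{coro}\label{cor:scale}
Assume \eqref{eq:H}. For any $\{\rho_n\}$ and $y,t>0$ we have $a_n\to\infty$,
\[
a_n\bar m_n(ny)-n\theta_n(ny)\to0,\qquad
H_{[a_nt]}/n\to t\ \text{ in probability.}
\]
\end{coro}

\begin{proof}
That $a_n\to\infty$ is part of Theorem \ref{thm:tail}. The functions
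$z\mapsto a_n\EE[(zI/n)\wedge1]=z\ell_n(n/z)/\ell_n(n)$ are nondecreasing and
converge to $z$ by \eqref{eq:slow}. They therefore converge uniformly on
$[0,6/y]$. Evaluate them at $z=n\theta_n(ny)$ and use Theorem \ref{thm:tail}.

For the last claim, truncate the $I_k$ at $\eps n$. Then
$a_n\PP\{I>\eps n\}\to0$, $a_n\ell_n(\eps n)/n\to1$, and
$a_n\EE[(I\wedge\eps n)^2]/n^2\le\eps+o(1)$. Apply Chebyshev's inequality and
let $\eps\downarrow0$.
\end{proof}

\begin{lem}\label{lem:g}
Under {\rm(A1)--(A3)}, $n\theta_n(ny)\to g(y)$ for all $y>0$.
\end{lem}

\begin{proof}
We have $\rho_n\to1$, $\delta_n/(n\bar F(n))\to\mu\gamma$ and
$\PP\{|V-A|>x\}\sim\bar F(x)$. Thus $\psi(s)\sim|\Gamma(1-\nu)|\bar F(1/s)$ by
\cite[Theorem 8.1.6]{BGT}. For each $s>0$ it follows that
\[
\frac{\Psi_n(s/n)-\EE[e^{-sV/n};V>ny]}{\bar F(n)}\to
\mu\gamma s+|\Gamma(1-\nu)|s^\nu-\nu\int_y^\infty e^{-su}u^{-\nu-1}\,du .
\]
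Both sides are strictly increasing in $s$, so their zeros converge.
\end{proof}

\section{Convergence of the one-dimensional distributions}

Put $Z=\sup_{j\ge1}(M_j-H_j)$ and $\iota=\EE I$. We first show that the idle
periods may be replaced by their mean. This does not require $M_j$ and $I_j$ to
be independent.

\begin{prop}\label{prop:one}
Assume \eqref{eq:H}. Let $x\to\infty$, and let $\rho$ and $1\le k\le\infty$ vary
with $x$ in such a way that $\iota<\infty$ and $\ell(x)\sim\iota$. Then
\eqref{eq:Rk} holds. If $\rho<1$ throughout, then \eqref{eq:T} holds too.
\end{prop}

\begin{proof}
By \eqref{eq:slow} there is $b=o(x)$ with $\ell(b)\sim\iota$. In particular
$\iota=o(x)$. For $\eps\in(0,1/2)$, the H\'ajek--R\'enyi inequality and the
maximal ergodic inequality give
\begin{gather*}
\PP\Big\{\sup_{j}\frac{|\sum_{i\le j}(I_i\wedge b-\ell(b))|}{x+j\iota}>\eps\Big\}
\le\sum_{j\ge1}\frac{b\iota}{\eps^2(x+j\iota)^2}\le\frac{b}{\eps^2x}\to0,\\
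\PP\Big\{\sup_j\frac1j\sum_{i\le j}(I_i-b)^+>\eps\iota\Big\}
\le\frac{\iota-\ell(b)}{\eps\iota}\to0 .
\end{gather*}
So $\sup_j|H_j-j\iota|/(x+j\iota)\to0$ in probability. With probability tending
to one, $x+H_j-H_1$ and $x+H_j$ therefore lie between
$(1\pm\eps)(x+(j-1)\iota)$ for all $j$. By \eqref{eq:form}, $\PP\{R_k\le x\}$
lies, up to $o(1)$, between the two products
\[
\prod_{0\le j<k}\big(1-\bar m(r(x+j\iota))\big),\qquad r=1\pm\eps .
\]
The same is true of $\PP\{Z\le x\}$, with $k=\infty$.

For $y\ge x/2$ we have $1/\theta(y)\ge x/12$. Hence
$\bar m(y)\sim\iota\theta(y)\le12\iota/x\to0$, uniformly in such $y$. Each
product thus equals $\exp(-(1+o(1))\sum_{j<k}\iota\theta(r(x+j\iota)))$. By
monotonicity the sum is $r^{-1}\int_{rx}^{r(x+k\iota)}\theta(y)\,dy+o(1)$. Since
$\theta(y)\le6/y$, replacing the limits of integration by $x$ and $x+k\iota$
changes the integral by $O(\eps)$, or leaves it infinite. Finally,
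$\sup_{v\ge0}|e^{-(1+\eta)v}-e^{-v}|\to0$ as $\eta\to0$. Letting
$\eps\downarrow0$ proves \eqref{eq:Rk} and
\begin{equation}\label{eq:Z}
\PP\{Z\le x\}=\exp\Big(-\int_x^\infty\theta(y)\,dy\Big)+o(1).
\end{equation}

Now let $\rho<1$. Then $\EE\tau=\iota/\delta<\infty$ and
$\EE M\le\mu\EE\tau$, so $Z<\infty$. The sojourn time of the $i$th job of busy
period $j$ is the maximum of $(R_{j-1}-I_{j-1})^+$ and the first $i$ service
times of that period. The first quantity depends only on earlier periods. From
some $j$ on it agrees with its stationary version, which has the law of $Z^+$.
By the ergodic theorem,
\[
\PP\{T\le x\}=\frac{\PP\{Z\le x\}}{\EE\tau}\,F(x)
\sum_{i\ge1}\PP\{\tau\ge i,\ V_1,\dots,V_{i-1}\le x\}.
\]
Decomposing $\{M>x\}$ at the first job larger than $x$ shows that the sum is
$\bar m(x)/\bar F(x)$. Now \eqref{eq:T} follows from \eqref{eq:Z},
$\bar m(x)\sim\iota\theta(x)$ and $\delta\theta(x)\le\bar F(x)$.
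\end{proof}

The next lemma, and Section 6, use the occupation measure of a busy period,
\[
U(B)=\sum_{k\ge0}\PP\{\tau>k,\ S_k\in B\}.
\]

\begin{lem}\label{lem:UI}
If $\EE A^2<\infty$, the idle periods for $\rho\in[1/2,1]$ are uniformly
integrable, and $\iota$ is bounded away from zero and continuous at $\rho=1$.
\end{lem}

\begin{proof}
By duality \cite[XII.2]{Feller}, $U$ is the renewal measure of the strict
ascending ladder heights of $S$. Such a height exceeds $1$ with probability at
least $p=\PP\{V-2A>1\}>0$, so $U([z,z+1])\le1/p$ for all $z$. Thus
\[
\PP\{I>x\}=\int\PP\{z+\xi_1<-x\}\,U(dz)\le p^{-1}\sum_{j\ge0}\PP\{2A>x+j\}.
\]
This bound is integrable in $x$ and does not depend on $\rho$. Also
$I\ge(A_1-V_1)^+$, which has positive mean. As $\rho\uparrow1$, each $S_k$
increases to its value at $\rho=1$. So $\tau$ is eventually equal to its value
at $\rho=1$, and $I$ converges a.s.\ to its value there.
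\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:marginal}]
(a) By Lemmas \ref{lem:basic}(iii) and \ref{lem:UI}, Proposition
\ref{prop:one} applies however $\rho$ and $k$ vary. This proves the two uniform
estimates.

As $\rho\uparrow1$, $\theta(y)$ increases to its value $\theta_*(y)$ at
$\rho=1$. By \eqref{eq:Rk}, tightness is therefore equivalent to
$\int^\infty\theta_*<\infty$. Lemma \ref{lem:basic} gives
$\bar F(y)\asymp\psi(\theta_*(y))\ge c\,\theta_*(y)^2$, so
$\int\bar F^{1/2}<\infty$ is sufficient. Conversely, let
$\int^\infty\theta_*<\infty$. For large $u$ and all $s>0$, the same lemma gives
\[
s(1\wedge su)\bar F(u)\le C\psi(s)\,s(1\wedge su)
\Big(\frac{\theta_*(u)}{s}\vee\frac{\theta_*(u)^2}{s^2}\Big)
\le6C\psi(s)\theta_*(u).
\]
Hence, for large $y$,
\[
\psi(s)\le\EE\phi(sA)+s\int_0^\infty(1-e^{-su})\bar F(u)\,du
\le(\EE A^2+y^2)s^2+6C\psi(s)\int_y^\infty\theta_*(u)\,du .
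\]
Choosing $y$ large enough shows that $\psi(s)=O(s^2)$. So
$\bar F^{1/2}=O(\theta_*)$ is integrable.

(b) Since $I\le2A_\tau$, Wald's identity gives
\[
\EE(I-nx)^+\le\EE\tau\;\EE(2A-nx)^+=\frac{\iota}{\delta_n}\,o(n\bar F(n))=o(\iota).
\]
So Proposition \ref{prop:one} applies at the level $nx$. By Lemma \ref{lem:g}
and bounded convergence, $\int_{nx}^{nK}\theta_n\to\int_x^Kg$ for each $K>x$. By
Karamata's theorem,
\[
\int_{nK}^\infty\theta_n(y)\,dy\le\frac1{\delta_n}\int_{nK}^\infty\bar F(y)\,dy
\to\frac{K^{1-\nu}}{(\nu-1)\mu\gamma}.
\]
Thus $\int_{nx}^\infty\theta_n\to\int_x^\infty g$. Lastly,
$\delta_n\theta_n(nx)/\bar F(nx)\to\mu\gamma x^\nu g(x)$.
\end{proof}

\section{Process level convergence}

\begin{prop}\label{prop:proc}
Let $d$ and $G$ be as in the definition of $X_{d,G}$, and let $c_n\to\infty$.
Suppose that $c_n\bar m_n(ny)\to G(y)$ at continuity points of $G$, and that
$H_{[c_nt]}/n\to td$ in probability for each $t$. Then
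$n^{-1}R^{(n)}_{[c_n\cdot]}\Rightarrow X_{d,G}$ in $\DD$.
\end{prop}

\begin{proof}
By monotonicity, the convergence of $H_{[c_nt]}/n$ is locally uniform in $t$. By
\eqref{eq:form}, the difference between $n^{-1}R_{[c_nt]}$ and
\[
\max_{j\le c_nt}\big(M_j/n-d(t-j/c_n)\big)^+
\]
then tends to zero in probability, locally uniformly in $t$. Let $\eta>0$ be a
continuity point of $G$. Discarding the points with $M_j/n\le\eta$ changes this
process by at most $\eta$, and the same holds for $X_{d,G}$ and the points with
$y_i\le\eta$. The $M_j$ are i.i.d., so the remaining points $(j/c_n,M_j/n)$
converge in distribution to the points $(t_i,y_i)$ with $y_i>\eta$. In bounded
time there are finitely many of these, at distinct positive times. At such a
configuration the path is a $J_1$-continuous function of the points. Apply the
continuous mapping theorem and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}, sufficiency]
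Assume (A1)--(A3), so that \eqref{eq:H} holds, and let
$c_n/a_n\to d\in(0,\infty)$. By Corollary \ref{cor:scale} and Lemma
\ref{lem:g}, Proposition \ref{prop:proc} applies with $G=d\cdot g$. The limit has
the law of $t\mapsto X_{1,g}(td)$, which is not zero. If $\EE A^2<\infty$, Lemma
\ref{lem:UI} shows that $n/a_n=\ell_n(n)$ converges to the mean idle period at
$\rho=1$.
\end{proof}

An initial workload $R_0$, independent of the input and with
$R_0/n\Rightarrow y_0$, is handled by the same proof. It adds the point
$(0,y_0)$ to the Poisson process.

\section{Necessity of the conditions}

Throughout this section we assume statement (i) of Theorem \ref{thm:process}.
We write $X_n(t)=n^{-1}R^{(n)}_{[c_nt]}$ and call the limit $X$.

We have $\sup_{s\le t}X_n(s)=\max_{k\le c_nt}M_k/n$. For all but countably many
$t$, this converges in distribution to $\sup_{s\le t}X(s)$. Choose such a $t$
for which the limit is not a.s.\ zero, and put
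$G(y)=-t^{-1}\log\PP\{\sup_{s\le t}X(s)\le y\}$. Then
\begin{equation}\label{eq:G}
c_n\bar m_n(ny)\to G(y)\quad\text{at continuity points of }G .
\end{equation}
The function $G$ is nonincreasing, right-continuous and not identically zero on
$(0,\infty)$, and $G(\infty)=0$. It is also finite. Indeed $X(0)=0$, so for
each $y>0$ we have $\PP\{\sup_{s\le t'}X(s)<y\}>0$ when $t'$ is small, and this
bounds $c_n\bar m_n(ny)$.

\subsection{The interarrival tail}

We need a bound on the height of a busy period. It holds for all $V$, $A$ and
$\rho$.

\begin{lem}\label{lem:height}
For $x>0$, $\PP\{\max_{k<\tau}S_k>x\}\le24\,\ell(x)/x$.
\end{lem}

\begin{proof}
Let $j=[x/(4\ell(x))]$. The bound is trivial if $j\le1$. Otherwise choose
$z\in(0,1)$ with $\EE z^\tau=1-1/j$, and let $\sigma=\min\{k:S_k\le-x\}$. On
$\{H_j<x\}$, $\sigma$ exceeds the number of jobs in the first $j$ busy periods.
Also $\PP\{H_j\ge x\}\le j\ell(x)/x\le1/4$. So
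$\EE z^\sigma\le e^{-1}+1/4<2/3$. If the walk exceeds $x$ before $\tau$, it must
afterwards descend by more than $x$. The strong Markov property gives
\[
1/j=\EE[1-z^\tau]\ge\tfrac13\,\PP\{\max_{k<\tau}S_k>x\}.
\]
Since $j\ge x/(8\ell(x))$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:A}
There is $\eta>0$ with $\PP\{A>z\}=o(\bar F(\eta z))$ as $z\to\infty$.
\end{prop}

\begin{proof}
Fix continuity points $\eps<K$ of $G$ with $G(\eps)>0$ and $G(K)<G(\eps)/2$. Put
\[
q=\bar m_n(\eps n),\qquad x=3Kn,\qquad J=\min\{j:M_j>\eps n\}.
\]
Then $c_nq\to G(\eps)$, and $J/c_n$ is tight.

\smallskip\noindent{\it Step 1: little idle time follows a large job.}
At time $J/c_n$ the process $X_n$ jumps by at least $M_J/n-\eps$. This is
bounded away from zero in probability, because
$\PP\{M_J>ny\}\to G(y)/G(\eps)$ at continuity points $y>\eps$. Tightness in the
$J_1$-topology excludes two large increments in quick succession (this is the
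condition on the modulus $w''$ in \cite[Theorem 15.3]{Bill}). Hence, for every
$\eta>0$,
\[
\lim_{t\downarrow0}\limsup_{n\to\infty}
\PP\{|R_{J+[c_nt]}-R_J|>\eta n\}=0 .
\]
With probability at least $1-tc_n\bar m_n(\eps n/2)=1-O(t)$, none of
$M_{J+1},\dots,M_{J+[c_nt]}$ exceeds $\eps n/2$. In that case \eqref{eq:rec}
gives
\[
R_J-R_{J+[c_nt]}\ge(I_J+\dots+I_{J+[c_nt]-1})\wedge(\eps n/2).
\]
Since $I_{J+1},I_{J+2},\dots$ are i.i.d.\ copies of $I$, we draw two
conclusions. First,
\begin{equation}\label{eq:IJ}
I_J/n\to0\quad\text{in probability.}
\end{equation}
Second, we can fix $t>0$ so that $\PP\{H_{[c_nt]}<\eps n/2\}\ge3/4$ and
$tc_nq\le1/4$ for large $n$. It follows that
\begin{equation}\label{eq:HJ}
\PP\{H_{J-1}<\eps n/2\}\ge q\sum_{0\le j<[c_nt]}\PP\{H_j<\eps n/2,\ J>j\}
\ge\tfrac12[c_nt]q\ge c .
\end{equation}
It also follows that $(\EE e^{-I/x})^{[c_nt]}\ge3/(4e)$. As
$1-\EE e^{-I/x}\ge(1-e^{-1})\ell(x)/x$, we get
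\begin{equation}\label{eq:ellq}
\ell(x)/x=O(1/c_n)=O(q).
\end{equation}

\smallskip\noindent{\it Step 2: long idle periods are negligible.} We claim that
\begin{equation}\label{eq:creep}
x\,\PP\{I>x\}=o(\ell(x)).
\end{equation}
Let $\zeta=\min\{k:V_k>\eps n\}$. This job belongs to busy period $J$, and
$\min_{k<\zeta}S_k=-H_{J-1}$. The variables $V_\zeta$, $A_\zeta$ and $H_{J-1}$ are
independent, and $A_\zeta$ has the law of $A$. Let
$\sigma=\min\{k:S_k>\eps n/4\}$ and
\[
\mathcal E=\Big\{\sigma<\infty,\ \min_{k\le\sigma}S_k>-\eps n/2,\
S_\sigma\le2Kn\Big\}.
\]
This event contains $\{H_{J-1}<\eps n/2,\ V_\zeta\le Kn,\ A_\zeta\le\eps n/8\}$,
on which $\sigma\le\zeta$. By \eqref{eq:HJ}, $V_\zeta\le M_J$ and the choice of
$K$, we have $\liminf\PP(\mathcal E)>0$.

Let $W=S_\zeta+H_{J-1}$. Since $W\ge V_\zeta-2A_\zeta$, we have
$\PP\{W>\eps n/2\}\to1$. When $W>0$, busy period $J$ ends as soon as the walk
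$S'_k=S_{\zeta+k}-S_\zeta$ enters $(-\infty,-W]$, and $I_J$ is the overshoot.
This walk is a copy of $S$ independent of $W$. If $W>\eps n/2$ and $S'$
satisfies $\mathcal E$, the busy period is still running at the corresponding
time $\sigma'$. Then $I_J$ is also the overshoot below $-(W+S'_{\sigma'})$ of the
walk restarted at $\sigma'$.

Write $D(w)=\min\{H_j-w:H_j\ge w\}$; for $w>0$ this is the overshoot of $S$ below
$-w$. Take $\tilde W$ with the law of $W$, and $Y$ with the law of $S_\sigma$
given $\mathcal E$, independent of each other and of $\{H_j\}$. Statement
\eqref{eq:IJ} remains true after conditioning on an event whose probability is
bounded below. Therefore
\[
D(\tilde W)/n\to0\quad\text{and}\quad D(\tilde W+Y)/n\to0
\qquad\text{in probability.}
\]
Restart $\{H_j\}$ when it first reaches $[\tilde W,\infty)$. The restarted
process is a copy of $\{H_j\}$. With probability tending to one it visits the
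point $Y+D(\tilde W+Y)-D(\tilde W)$, and this point lies in $[\eps n/8,x]$. So
the probability that $\{H_j\}$ jumps over that interval tends to zero. The
events $\{H_j<\eps n/8,\ I_{j+1}>x\}$ are disjoint and each forces such a jump.
Thus
\[
\PP\{I>x\}\sum_{j\ge0}\PP\{H_j<\eps n/8\}\to0 .
\]
By Wald's identity for the variables $I_j\wedge x$, the sum is at least
$\eps n/(8\ell(x))$. This proves \eqref{eq:creep}.

\smallskip\noindent{\it Step 3: comparison of the two tails.}
By \eqref{eq:creep}, $\ell(K'x)\sim\ell(x)$ for fixed $K'\ge1$. By Lemma
\ref{lem:height} and \eqref{eq:ellq}, we can fix $K'$ so that
$\PP\{\max_{k<\tau}S_k>K'x\}\le q/2$ for large $n$. Considering the steps taken
from positions in $[0,K'x]$, we find
\begin{align*}
q&\le q/2+U([0,K'x])\,\bar F(\eps n),\\
\PP\{I>x\}&\ge U([0,K'x])\,F(x)\,\PP\{A>(K'+2)x\}.
\end{align*}
By \eqref{eq:ellq} and \eqref{eq:creep}, $\PP\{I>x\}=o(q)$. Hence
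$\PP\{A>3K(K'+2)n\}=o(\bar F(\eps n))$. This holds along all integers $n$, so the
proposition follows by monotonicity.
\end{proof}

\begin{coro}\label{cor:d}
We have $c_n/a_n\to d\in(0,\infty)$, and $n\theta_n(ny)\to G(y)/d$ at continuity
points of $G$.
\end{coro}

\begin{proof}
By Proposition \ref{prop:A} and Lemma \ref{lem:basic}(iii), \eqref{eq:H} holds.
The ratio $c_n/a_n$ is bounded above by \eqref{eq:ellq} and \eqref{eq:slow}. It
is bounded away from zero because $a_nq\le6/\eps+o(1)$ by Corollary
\ref{cor:scale}, while $c_nq\to G(\eps)>0$. If $d$ is a subsequential limit,
Corollary \ref{cor:scale} and Proposition \ref{prop:proc} show that $X$ has the
law of $X_{d,G}$. Two such limits $d\ne d'$ would give $G(y+sd)=G(y+sd')$ for
all $y,s>0$, by \eqref{eq:marg}. Then $G$ would be constant, which it is not.
The second claim follows from \eqref{eq:G} and Corollary \ref{cor:scale}.
\end{proof}

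\subsection{Regular variation}

In this subsection $g$ stands for $G/d$, and $h(y)=yg(y)$. We do not yet know
that $g$ solves \eqref{eq:g}. Put $f_x(u)=\bar F(ux)/\bar F(x)$.

\begin{lem}\label{lem:compact}
Condition {\rm(A2)} holds, and $g>0$ everywhere. Every sequence
$x_k\to\infty$ has a subsequence along which $f_{x_k}$ converges to a positive,
nonincreasing, right-continuous function $f$ on $(0,\infty)$, both at continuity
points of $f$ and in $L^1((1\wedge u)\,du)$.
\end{lem}

\begin{proof}
Let $y$ be a continuity point of $g$. By Lemma \ref{lem:basic},
$\bar F(ny)\asymp\Psi_n(1/n)$ if $g(y)>0$, and $\bar F(ny)=o(\Psi_n(1/n))$ if
$g(y)=0$. The first case applies to all small $y$, so
$\bar F(2x)\asymp\bar F(x)$. Consequently the second case never occurs, and
$\psi(1/x)=O(\bar F(x))$. Proposition \ref{prop:A} now gives (A2), and hence
$\PP\{|V-A|>z\}\asymp\bar F(z)$ for $z\ge0$. From
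\begin{equation}\label{eq:psiint}
\psi(s/x)=s\int_0^\infty(1-e^{-su})\,\PP\{|V-A|>ux\}\,du
\end{equation}
we obtain $\int_0^\infty(1\wedge u)f_x(u)\,du\le C$ for $x\ge1$.

Put $F_0(x)=\int_0^xu\bar F(u)\,du$ and $F_1(x)=\int_x^\infty\bar F(u)\,du$. The
last bound gives $F_0\le CxF_0'$ and $F_1\le-CxF_1'$ a.e.\ on $[1,\infty)$.
Integrating, $F_0(x/K)\le K^{-1/C}F_0(x)$ and $F_1(Kx)\le K^{-1/C}F_1(x)$ for
$x\ge K\ge1$. So the integral of $(1\wedge u)f_x(u)$ outside $[1/K,K]$ is at most
$CK^{-1/C}$. On $[1/K,K]$ the monotone functions $f_x$ stay between two positive
constants. Helly's selection theorem completes the proof.
\end{proof}

We call any such $f$ a {\it profile}. For $w,s>0$ define
\[
\Lambda(w,s)=\frac{e^{-sw}f(w)}{s}
-\int_0^\infty\big(1-e^{-su}1_{\{u\le w\}}\big)f(u)\,du ,
\]
which is strictly decreasing in $s$.

\begin{lem}\label{lem:profile}
Let $f_{x_k}\to f$ as in Lemma \ref{lem:compact}. For each $r>0$ the limit
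$\beta(r)=\lim_k\delta_{[rx_k]}/(x_k\bar F(x_k))$ exists in $[0,\infty)$, and
\begin{equation}\label{eq:beta}
\beta(r)=\Lambda\big(w,h(w/r)/w\big)\qquad\text{for all }w>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be continuous at $w$ and $g$ at $y=w/r$, and put $n=[rx_k]$. Then
$w_k=ny/x_k\to w$ and $s_k=x_k\theta_n(ny)\to h(y)/w$. Divide \eqref{eq:theta}, at
the level $ny$, by $s_k\bar F(x_k)$. Using \eqref{eq:psiint} on the left and
integrating by parts on the right, we get
\begin{multline*}
\frac{\delta_n}{x_k\bar F(x_k)}
+\int_0^\infty(1-e^{-s_ku})\frac{\PP\{|V-A|>ux_k\}}{\bar F(x_k)}\,du\\
=\frac{e^{-s_kw_k}f_{x_k}(w_k)}{s_k}-\int_{w_k}^\infty e^{-s_ku}f_{x_k}(u)\,du .
\end{multline*}
By (A2), the fraction in the first integral tends to $f(u)$ at continuity
points, and it is at most $Cf_{x_k}(u)$. Lemma \ref{lem:compact} therefore allows
us to pass to the limit. This gives \eqref{eq:beta} for all but countably many
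$w$, and right-continuity gives it for the rest.
\end{proof}

For $a>0$ introduce the kernel and its transform
\[
k_a(v)=ae^{a}\big(1-e^{-av}1_{\{v\le1\}}\big),\qquad
\hat k_a(z)=\int_0^\infty k_a(v)v^{-z}\,dv .
\]
The transform is finite exactly for $1<z<2$. There it is strictly convex in $z$
and strictly increasing in $a$. So the sets $\mathcal Z_a=\{z:\hat k_a(z)=1\}$
are pairwise disjoint subsets of $(1,2)$ with at most two elements. With $r=w/y$
and $a=h(y)$, equation \eqref{eq:beta} reads
\begin{equation}\label{eq:conv}
f(w)=ae^a\,\frac{\beta(w/y)}{w}+\int_0^\infty k_a(v)f(wv)\,dv,\qquad w,y>0 .
\end{equation}

We use Deny's theorem \cite{Deny} on the multiplicative group $(0,\infty)$, in
the following form. {\it Let $k>0$ and $f\ge0$ be locally integrable on
$(0,\infty)$, with $f(w)=\int_0^\infty k(v)f(wv)\,dv$ for all $w$. Then $f$ is
a.e.\ equal to a nonnegative linear combination of the powers $w^{-z}$,
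$z\in\R$, for which $\int_0^\infty k(v)v^{-z}dv=1$.} For right-continuous $f$ the
equality holds everywhere.

\begin{proof}[Proof of Theorem \ref{thm:process}, necessity]
We have shown (A2) and $c_n/a_n\to d$. It remains to prove (A1). Once that is
done, Lemma \ref{lem:profile} applies to the whole sequence $x_k=k$ with $r=1$.
It shows that $\delta_n/(n\bar F(n))$ has a finite limit, which gives
$\rho_n\to1$ and (A3).

Let $f$ be a profile and suppose that $\beta(r)>0$ for some $r$. Put
$s=h(w/r)/w$ and let $w\to\infty$. By \eqref{eq:beta},
$sw\le wf(w)/\beta(r)$, which tends to zero because $f$ is monotone and
integrable at infinity. The integral in $\Lambda(w,s)$ then tends to zero by
dominated convergence. Thus
\begin{equation}\label{eq:asym}
h(w/r)\to0\quad\text{and}\quad g(w/r)\sim rf(w)/\beta(r),\qquad w\to\infty .
\end{equation}

\smallskip\noindent{\it Case 1: $h$ is not constant.}
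If $\beta(r_0)=0$, then \eqref{eq:beta} and $\beta\ge0$ give
$h(w/r)\le h(w/r_0)$ for all $w,r>0$, which makes $h$ constant. So $\beta>0$
everywhere. By \eqref{eq:asym}, $g(w/r)/g(w)\to r\beta(1)/\beta(r)$ for each $r$.
Hence $g$ is regularly varying with some index $-\nu$, and
$\beta(r)=\beta(1)r^{1-\nu}$. Note that $\nu$ is determined by $g$ and does not
depend on the profile.

Fix $y$ and $a=h(y)$. The first term on the right of \eqref{eq:conv} is
$Bw^{-\nu}$ with $B>0$. Iterating \eqref{eq:conv} gives
$f(w)\ge Bw^{-\nu}\sum_{j\ge0}\hat k_a(\nu)^j$. Therefore $\hat k_a(\nu)<1$, and
in particular $1<\nu<2$. The function $f(w)-Bw^{-\nu}/(1-\hat k_a(\nu))$ is
nonnegative and solves the homogeneous equation. By Deny's theorem, $f$ is a
linear combination of $w^{-\nu}$ and the powers $w^{-z}$ with
$z\in\mathcal Z_a$. This holds for two different values of $a$, and distinct
powers are linearly independent. So $f$ is a multiple of $w^{-\nu}$. As
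$f_x(1)=1$ and $f$ is continuous, $f(w)=w^{-\nu}$. All profiles coincide, which
is (A1).

\smallskip\noindent{\it Case 2: $h\equiv a>0$.}
By \eqref{eq:asym}, $\beta\equiv0$ for every profile. By Deny's theorem, every
profile is a convex combination of the powers $w^{-z}$ with $z\in\mathcal Z_a$.
If $\mathcal Z_a$ has one element, (A1) follows. Otherwise let its elements be
$\nu_1<\nu_2$, and put $p_i=2^{-\nu_i}$. A profile is determined by
$f(2)\in[p_2,p_1]$, and it satisfies
\[
f(4)/f(2)=Q(f(2)),\qquad\text{where } Q(z)=p_1+p_2-p_1p_2/z .
\]
Hence the sequence $z_j=f_{2^j}(2)$ has all its limit points in $[p_2,p_1]$, and
$z_{j+1}-Q(z_j)\to0$. The function $Q$ is increasing, and $Q(z)>z$ on
$(p_2,p_1)$. So for each $z$ in that interval and all large $j$, $z_j\ge z$
implies $z_{j+1}\ge z$. It follows that $z_j$ converges, and the limit is a fixed
point $p_i$ of $Q$. Then $f_{2^j}(u)\to u^{-\nu_i}$ locally uniformly. Writing
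$x=2^jv$ with $1\le v<2$, we conclude that
$f_x(u)=f_{2^j}(uv)/f_{2^j}(v)\to u^{-\nu_i}$. This is (A1).
\end{proof}

\section{Comparable tails}

The normalization and the use of a fluctuation identity below follow the
treatment of ladder processes by Chaumont and Doney \cite{CD}. We add a killing
of the walk, which keeps track of the largest job.

\begin{proof}[Proof of Theorem \ref{thm:comparable}]
Put $N=1/\bar F(n)$. Since $\tau$ is at most its value at $\rho=1$, we have
$c_n\to\infty$. The Spitzer--Baxter identity \cite[XVIII.3]{Feller} states that
\[
1-\EE[z^\tau e^{-sI}]=\exp\Big(-\sum_{k\ge1}\frac{z^k}{k}\,
\EE[e^{sS_k};S_k\le0]\Big),\qquad 0<z<1,\ s\ge0 .
\]
Apply it once with $z=e^{-1/N}$ and $s=0$. Apply it again, with $z=F(ny)$, to the
walk whose service times are conditioned to be at most $ny$. For
$\Phi_n(s,y)=c_n(1-\EE[e^{-sI/n};M\le ny])$ this gives
\[
\log\Phi_n(s,y)=\sum_{k\ge1}\frac1k\,
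\EE\big[e^{-k/N}-e^{sS_k/n}1_{\{V_1,\dots,V_k\le ny\}};S_k\le0\big].
\]
For $k>N$ the expectation is at most $2e^{-ck/N}$ in absolute value. For $k\le N$
it is at most $k/N+k\bar F(ny)+s\EE|S_k|/n\le C(k/N)^{1/2}$, because Karamata's
theorem gives
\[
\EE|S_k|\le k\delta_n+\big(k\,\EE[\xi_1^2;|\xi_1|\le n]\big)^{1/2}
+2k\,\EE[|\xi_1|;|\xi_1|>n]\le Cn(k/N)^{1/2}.
\]
The classical joint limit theorem for sums and maxima gives
$n^{-1}(S_k,\max_{i\le k}V_i)\Rightarrow(L_t,\Delta_t)$ when $k/N\to t>0$. Both
$L_t$ and $\Delta_t$ have continuous laws. By dominated convergence,
$\Phi_n(s,y)\to\Phi(s,y)\in(0,\infty)$, and $\Phi$ is continuous in $y$. The
process $L_t+\mu\gamma t$ is strictly stable, so $\inf_t\PP\{L_t\le0\}>0$.
Monotone convergence then shows that $\Phi(s,y)\to0$ as $s\downarrow0$ and
$y\uparrow\infty$.

Let $\Pi_n=c_n\PP\{(I,M)/n\in\cdot\}$, so that
$\Phi_n(s,y)=\int(1-e^{-su}1_{\{z\le y\}})\,\Pi_n(du,dz)$. By the above,
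$\int(u\wedge1)\,d\Pi_n$ and $\Pi_n\{z>y\}$ are bounded in $n$, and no mass
escapes to infinity. Along a subsequence, $\Pi_n$ converges weakly away from the
origin to some $\Pi$, and
$\int(u\wedge1)\,d\Pi_n\to d+\int(u\wedge1)\,d\Pi$ with $d\ge0$. This yields
\eqref{eq:LK}. The function $\Phi(s,\infty)$ determines $d$ and the first marginal
of $\Pi$ on $(0,\infty)$. The difference
$\Phi(s,y)-\Phi(s,\infty)=\int_{\{z>y\}}e^{-su}\,d\Pi$ determines $\Pi$ on
$\{z>0\}$. So $(d,\Pi)$ is unique, and the whole sequence converges.

Fix $\eta>0$. By the functional limit theorem for row-wise i.i.d.\ arrays
\cite[Chapters 15 and 16]{Kall},
\[
\Big(H_{[c_nt]}/n,\ \sum_{j\le c_nt}(M_j/n-\eta)^+\Big)\Rightarrow
\Big(H(t),\ \sum_{t_i\le t}(y_i-\eta)^+\Big)
\]
in $\DD([0,\infty),\R^2)$. Consider the map that sends a pair $(x_1,x_2)$ of
nondecreasing paths to
\[
t\mapsto\sup_{0<v\le t}\big(x_2(v)-x_2(v-)-x_1(t)+x_1(v-)\big)^+ .
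\]
It commutes with time changes and is Lipschitz for the uniform norm on each
interval $[0,t]$, so it is $J_1$-continuous. By \eqref{eq:form},
$(R_k-I_k)^+=\max_{j\le k}(M_j-H_k+H_{j-1})^+$. The images of the two pairs are
therefore within $\eta$ of $n^{-1}(R_{[c_n\cdot]}-I_{[c_n\cdot]})^+$ and of $X^*$,
respectively. Letting $\eta\downarrow0$ proves the convergence in $\DD$.

Finally, $R_k=(R_{k-1}-I_{k-1})^+\vee M_k$. For fixed $t>0$, $M_{[c_nt]}/n\to0$ in
probability and $X^*$ is a.s.\ continuous at $t$. So the finite-dimensional
distributions of $n^{-1}R_{[c_n\cdot]}$ converge to those of $X^*$. This limit is
not zero, since $\Pi\{z>y\}=\Phi(0,y)>0$ and $I$ is not always at least $M$ on
this scale. To see the latter, suppose that $\Pi\{z>u\}=0$. Take
$J=\min\{j:M_j>n\}$ and $\zeta=\min\{k:V_k>n\}$. Then
$\PP\{I_J\le n/2\}\to0$. On the other hand, $I_J$ is the overshoot of an
independent copy of $S$ below $-W$, where $W=S_\zeta+H_{J-1}$, and $W/n$ is tight
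and exceeds $1/2$ with probability tending to one. The process $L$ has full
support among paths near any given straight line, because its L\'evy density is
positive on both sides of the origin and it has unbounded variation. So, with
probability bounded below, the copy of $S$ follows the line $k\mapsto-nk/N$ to
within $n/8$ until it passes $-W$, and its overshoot is then less than $n/2$.
This contradiction shows that $\Pi\{z>u\}>0$, so $X^*$ is not zero. As (A2)
fails, Theorem \ref{thm:process} rules out convergence of
$n^{-1}R_{[c_n\cdot]}$ in $\DD$.
\end{proof}

\end{document}
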